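# Multitensor lifting without distributivity or accessibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Batanin, Cisinski and Weber asked whether every multitensor (lax monoidal structure) $E$ on a category $\mathcal V$ can be replaced by a normal one on the algebras of its unary part $E_1$, without changing the enriched categories. They proved this when $\mathcal V$ is cocomplete and $E$ is distributive and accessible. We prove it for every multitensor whose $E_1$-algebras have pushouts. Each value of the lift is built from finitely many pushouts of algebras. We also give a necessary and sufficient condition, strengthen the uniqueness statement, and construct a distributive multitensor on a presheaf category that has no lift.

## 1. Introduction

### Definitions

A *multitensor* on a category $\mathcal V$ consists of functors $E=E_n:\mathcal V^n\to\mathcal V$ for $n\ge0$ and natural maps
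$$u:Z\to E(Z),\qquad \sigma:E(E(\mathbf Z^1),\dots,E(\mathbf Z^k))\to E(\mathbf Z^1\cdots\mathbf Z^k).$$
Bold letters denote finite sequences, and juxtaposition is concatenation. We abbreviate $E(g_1,\dots,g_k)$ to $E(g_i)$ or $E(g)$. The axioms are
$$\sigma u=1,\qquad \sigma E(u)=1,\qquad \sigma\sigma=\sigma E(\sigma).\tag{1}$$
In particular $\sigma:E_0\to E_0$ is the identity. The multitensor is

- *normal* if $u$ is the identity;
- *distributive* if $\mathcal V$ has coproducts and $E$ preserves them in each variable;
- *absorbing* if $\mathcal V$ has an initial object $\emptyset$ and $E$ preserves it in each variable.

Distributive multitensors are absorbing.

The functor $T=E_1$ is a monad. Write $\mathcal A=\mathcal V^T$ for its category of algebras and $U:\mathcal A\to\mathcal V$ for the forgetful functor, which we often suppress. By (1) and naturality, each $E(\mathbf Z)$ is an algebra via $\sigma$, and all maps $E(g_i)$ and $\sigma$ are algebra maps [1, Lemma 2.7].

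An *$E$-category* is a $\mathcal V$-enriched graph $X$ with maps
$$E(X(x_0,x_1),\dots,X(x_{n-1},x_n))\to X(x_0,x_n)$$
satisfying axioms (A1) and (A2) of §2. Its homs are $T$-algebras. Following [2], a *lift* of $E$ is a normal multitensor $F$ on $\mathcal A$ with an isomorphism $F\text{-Cat}\cong E\text{-Cat}$ over the category of $\mathcal A$-enriched graphs.

A *lax monoidal functor* $(\mathcal W,F)\to(\mathcal V,E)$ is a functor $H$ with natural maps $\psi:E(HW_i)\to HF(W_i)$ such that $\psi u=H(u)$ and $\psi\sigma=H(\sigma)\,\psi\,E(\psi)$. With monoidal transformations these form a category $\mathrm{Lax}(F,E)$.

A *coreflection* of $E$ is a normal multitensor $E'$ on $\mathcal A$ with a lax monoidal functor $(U,q):(\mathcal A,E')\to(\mathcal V,E)$ satisfying two conditions. The unary components of $q$ are the algebra actions. For every normal $(\mathcal W,F)$, composition with $(U,q)$ is an isomorphism $\mathrm{Lax}(F,E')\cong\mathrm{Lax}(F,E)$. A coreflection is unique up to unique isomorphism.

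### Previous results

Batanin, Cisinski and Weber [2, Theorem 7.3] proved that a distributive accessible multitensor on a locally presentable category has a distributive lift, unique up to isomorphism. The strongest version I know is their later one.

> **Theorem** [3, Theorem 3.3]. Let $\mathcal V$ be cocomplete and let $E$ be distributive, with every $E_n$ preserving $\lambda$-filtered colimits for one regular cardinal $\lambda$. Then $E$ has a distributive lift, unique up to isomorphism, and this lift preserves $\lambda$-filtered colimits.

In that setting they also show that lifting is a right 2-adjoint [3, §3]. Their proof uses distributivity to build a monad on enriched graphs, and accessibility to make a transfinite construction converge. They ask [3, Question 1.1] whether an arbitrary multitensor has a lift.

### New results

In §3 we attach to each sequence of algebras a finite diagram in $\mathcal A$, built from the colimits of the diagrams of shorter sequences. For a sequence of length two it is the reflexive pair $E(TX,TY)\rightrightarrows E(X,Y)$. We call $E$ *admissible* if all these finite colimits exist.

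**Theorem A.** Let $E$ be any multitensor on any category $\mathcal V$. If $\mathcal A$ has pushouts, then $E$ is admissible. If $E$ is admissible, these colimits form a normal multitensor $E'$ on $\mathcal A$ with the following properties.

1. $E'$ is a lift of $E$.
2. $E'$ is a coreflection of $E$.
3. If $\mathcal V$ has colimits of a shape $J$ and $E$ preserves them in each variable, then so does $E'$.

**Corollary.** A multitensor $E$ has a lift in each of these cases, with no condition on $E_n$ for $n\ne1$:

- $\mathcal V=\mathbf{Set}$;
- $\mathcal V$ is cocomplete and $E_1$ preserves $\lambda$-filtered colimits for some $\lambda$;
- $\mathcal V$ has pushouts and $E_1$ preserves them.

Indeed, $\mathcal A$ is cocomplete in the first two cases [5, 6], and $U$ creates pushouts in the third.

**Theorem B.**

1. If $\mathcal V$ has a terminal object, then $E$ has a coreflection if and only if it is admissible.
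2. An absorbing $E$ has an absorbing lift if and only if it is admissible. Every absorbing lift is then isomorphic to $E'$.
3. If $E$ is absorbing and $\mathcal V$ has a terminal object and a strict initial object, then every lift of $E$ is absorbing.

Theorems A and B(2) contain the theorem of [3]. By B(3), the lift of a distributive multitensor on $n$-globular sets is unique among all lifts, not only among distributive ones.

The last theorem shows that the pushout hypothesis is sharp, and that the answer to the question of [3] is negative in general.

**Theorem C.**

1. Let $R$ be a monad on a category $\mathcal W$ with an initial object that $R$ preserves. Let $G$ be the group of order two, and put $T(S,K,C)=(G\times S,K,RC)$ on $\mathcal V=\mathbf{Set}\times G\text{-}\mathbf{Set}\times\mathcal W$. Then every absorbing multitensor with unary part $T$ has an absorbing lift if and only if $\mathcal V^T$ has pushouts. If $\mathcal W$ has coproducts and $R$ preserves them, the same holds with "distributive" in place of "absorbing".
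2. There is a distributive multitensor on a presheaf category, with $E_n$ finitary for all $n\neq1$, that has no lift.

So accessibility is unnecessary in every arity other than one, and cannot simply be omitted in arity one.

The idea that $E'(X_1,\dots,X_n)$ is the hom from $0$ to $n$ in a structure freely generated by a linear graph comes from [2]. We replace the enriched categories used there by lax functors, in the sense of Bénabou [7], out of the ordinal $[n]$. These have no backward homs, which removes the need for distributivity. Once units are split off, the free ones can be built by induction on $n$, which removes the need for accessibility.

## 2. Arrays

Let $[n]=\{0<\dots<n\}$. A *path* in a small category $\mathcal C$ is a functor $\alpha:[k]\to\mathcal C$ with $k\ge0$. We write it as a list $(f_1,\dots,f_k)$ of arrows, with composite $|\alpha|$.

An *$E$-array* $Y$ on $\mathcal C$ consists of an object $Y_f\in\mathcal V$ for each arrow $f$, and a map
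$$\kappa_\alpha:E(Y_\alpha)\to Y_{|\alpha|},\qquad Y_\alpha=(Y_{f_1},\dots,Y_{f_k}),$$
for each path $\alpha$. The axioms are:

- **(A1)** $\kappa_{(f)}u=1$.
- **(A2)** If $\beta=\beta^1\cdots\beta^k$ is a concatenation of paths and $\alpha=(|\beta^1|,\dots,|\beta^k|)$, then $\kappa_\beta\sigma=\kappa_\alpha E(\kappa_{\beta^i})$.

A morphism $Y\to Z$ is a family $g_f:Y_f\to Z_f$ with $g_{|\alpha|}\kappa_\alpha=\kappa_\alpha E(g_\alpha)$. Each entry $Y_f$ is a $T$-algebra via $\kappa_{(f)}$, and all $\kappa_\alpha$ and $g_f$ are algebra maps.

Arrays pull back along functors. A lax monoidal functor $(H,\psi)$ sends an array $(Y,\lambda)$ to the array $H_*Y$ with entries $HY_f$ and structure maps $H(\lambda_\alpha)\psi$. This commutes with pullback.

We use three kinds of array.

- An array on an indiscrete category is an $E$-category. An $E$-functor $X\to X'$ with object map $h$ is a morphism $X\to h^*X'$.
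- An array on a monoid is a lax monoidal functor out of that monoid, viewed as a discrete monoidal category. Morphisms are monoidal transformations.
- An array on $[n]$ is called an *$n$-array*. Its entries are $Y_{ab}$ for $a\le b$. Its *spine* is $\operatorname{sp}Y=(Y_{01},\dots,Y_{n-1,n})\in\mathcal A^n$. We write $\omega$ for the path $0\to1\to\dots\to n$.

A *semi-array* on a semicategory $\mathcal D$ (a category without identities) is defined in the same way, using only nonempty paths. Let $\mathcal D^+$ be $\mathcal D$ with identities freely adjoined. An array $Z$ on $\mathcal D^+$ restricts to a semi-array $Z^\circ$ on $\mathcal D$. When $\mathcal D^+=[n]$ we speak of *$n$-semi-arrays*; their entries are $Y_{ab}$ for $a<b$.

**Lemma 1.** Every semi-array $Y$ on $\mathcal D$ extends to an array $Y^+$ on $\mathcal D^+$ with entry $E_0$ at each identity, such that every morphism $Y\to Z^\circ$ extends uniquely to a morphism $Y^+\to Z$.

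*Proof.* For a path $\alpha$ in $\mathcal D^+$, let $\bar\alpha$ be obtained by deleting the identities. Put $\kappa_\gamma=1_{E_0}$ for empty paths $\gamma$. Define $e_f:Y^+_f\to E(Y_{\overline{(f)}})$ to be $u$ if $f\in\mathcal D$, and $1_{E_0}$ if $f$ is an identity. For $\alpha=(f_1,\dots,f_k)$ put
$$d_\alpha=\sigma E(e_{f_i}):E(Y^+_\alpha)\to E(Y_{\bar\alpha}),\qquad \kappa^+_\alpha=\kappa_{\bar\alpha}d_\alpha .$$
If $\alpha=\bar\alpha$ then $d_\alpha=1$, so this extends $Y$. Axiom (A1) holds because $\kappa^+_{(f)}u=\kappa_{\overline{(f)}}\,\sigma u\,e_f=\kappa_{\overline{(f)}}e_f=1$.

For (A2), first let $\gamma=\gamma^1\cdots\gamma^k$ contain no identities, the $\gamma^i$ being possibly empty. Put $\alpha=(|\gamma^i|)$ and $I=\{i:\gamma^i\text{ is nonempty}\}$. Let $v_i$ be $u:E(Y_{\gamma^i})\to TE(Y_{\gamma^i})$ for $i\in I$, and $1_{E_0}$ otherwise. Then
$$\kappa^+_\alpha E(\kappa_{\gamma^i})
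=\kappa_{\bar\alpha}\,E\big((\kappa_{\gamma^i})_{i\in I}\big)\,\sigma E(v_i)
=\kappa_\gamma\,\sigma\sigma E(v_i)
=\kappa_\gamma\,\sigma E(\sigma v_i)=\kappa_\gamma\sigma.\tag{2}$$
The first equality is naturality of $u$ and $\sigma$. The second is (A2) for $Y$, and is trivial if $I$ is empty. The others follow from (1).

For general $\beta=\beta^1\cdots\beta^k$, associativity and naturality give
$$\sigma E(d_{\beta^i})=\sigma\sigma\, EE(e)=\sigma E(e)\,\sigma=d_\beta\sigma.$$
Hence (2), with $\gamma^i=\bar\beta^i$, gives $\kappa^+_\alpha E(\kappa^+_{\beta^i})=\kappa_{\bar\beta}\,\sigma E(d_{\beta^i})=\kappa_\beta^+\sigma$.

Now let $g:Y\to Z^\circ$. The empty path at an object forces the component of an extension at that identity to be the corresponding structure map $E_0\to Z_1$. With this choice, $g_f=\kappa^Z_{\overline{(f)}}E(g)\,e_f$ for every arrow $f$ of $\mathcal D^+$. So (A2) for $Z$ gives
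$$\kappa^Z_\alpha E(g_\alpha)=\kappa^Z_{\bar\alpha}\,\sigma\,EE(g)\,E(e)=\kappa^Z_{\bar\alpha}E(g_{\bar\alpha})\,d_\alpha=g_{|\alpha|}\kappa^+_\alpha .\qquad\blacksquare$$

Call an $n$-array $Y$ *free* if, for every $n$-array $Z$, each morphism $\operatorname{sp}Y\to\operatorname{sp}Z$ in $\mathcal A^n$ extends uniquely to a morphism $Y\to Z$. Call it *hereditarily free* if its restriction to every interval $[a,b]\subseteq[n]$ is free. We use the same terms for semi-arrays. A free $0$-array is an initial one.

For a normal multitensor $F$ and a sequence $\mathbf W=(W_1,\dots,W_n)$, let $\mathsf S\mathbf W$ be the $F$-array with entries $F(W_{a+1},\dots,W_b)$ and structure maps $\sigma$. Its spine is $\mathbf W$, and its structure map at $\omega$ is the identity.

**Lemma 2.** (a) The operations $(-)^+$ and $(-)^\circ$ preserve hereditary freeness.

(b) $\mathsf S\mathbf W$ is hereditarily free. For an $F$-array $(Y,\lambda)$ on $[n]$, the morphism $\mathsf S(\operatorname{sp}Y)\to Y$ that is the identity on spines has $(0,n)$-component $\lambda_\omega$.

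*Proof.* (a) Both operations commute with restriction to intervals. The claim for $(-)^+$ follows from Lemma 1. If $Y$ is a hereditarily free array, its restrictions to the intervals $[a,a]$ are initial, so the canonical map $Y^{\circ+}\to Y$ is invertible. For a semi-array $Z$ we then have
$$\operatorname{Hom}(Y^\circ,Z)\cong\operatorname{Hom}(Y,Z^+)\cong\mathcal A^n(\operatorname{sp}Y,\operatorname{sp}Z).$$
The same argument applies to each restriction.

(b) A morphism $\mathsf S\mathbf W\to Y$ with spine $(g_i)$ must have components $\lambda_{a\to a+1\to\dots\to b}\,F(g_{a+1},\dots,g_b)$. These form a morphism by (A2) and naturality of $\sigma$. The restrictions of $\mathsf S\mathbf W$ are arrays of the same kind. $\blacksquare$

## 3. The finite construction

Let $n\ge2$. A *boundary* $Y$ consists of the data and axioms of an $n$-semi-array on all proper subintervals of $[n]$. Only $Y_{0n}$ and the structure maps into it are missing.

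Identify a strictly increasing path from $0$ to $n$ with its set of interior vertices. Let $P_n$ be the set of such paths with at least one interior vertex. For $\alpha\subseteq\beta$ in $P_n$, cut $\beta$ at the vertices of $\alpha$ to write $\beta=\beta^1\cdots\beta^k$. Each $\beta^i$ lies in a proper subinterval, so the boundary gives algebra maps
$$E(Y_\beta)\xleftarrow{\ s=\sigma\ }E\big(E(Y_{\beta^1}),\dots,E(Y_{\beta^k})\big)\xrightarrow{\ t=E(\kappa_{\beta^i})\ }E(Y_\alpha).$$
A *filler* of $Y$ is a cocone in $\mathcal A$ on this finite diagram. Explicitly, it is an algebra $C$ with algebra maps $c_\alpha:E(Y_\alpha)\to C$ for $\alpha\in P_n$, such that
$$c_\beta s=c_\alpha t\qquad\text{for all }\alpha\subseteq\beta,\text{ including }\alpha=\beta.\tag{$R_{\alpha\beta}$}$$

Fillers are exactly the extensions of $Y$ to an $n$-semi-array. Indeed, the axioms involving only the one-step path $0\to n$ say that $C=Y_{0n}$ is an algebra. The instances of (A2) with $k=1$ and $\beta\in P_n$ say that $c_\beta$ is an algebra map. The remaining instances are the relations $(R_{\alpha\beta})$.

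We now define, recursively and when possible, a semi-array $\mathsf M\mathbf X$ with spine $\mathbf X\in\mathcal A^n$, whose restriction to $[a,b]$ is $\mathsf M(X_{a+1},\dots,X_b)$. For $n=0$ it is empty, and for $n=1$ it is the algebra $X_1$. For $n\geq2$, the semi-arrays of shorter sequences form a boundary $\partial\mathbf X$. We let $\mathsf M\mathbf X$ be a chosen initial filler of $\partial\mathbf X$.

**Definition.** $E$ is *admissible* if all these initial fillers exist.

**Proposition 3.** Whenever $\mathsf M\mathbf X$ is defined, it is hereditarily free. Moreover $E$ is admissible if and only if every sequence of algebras is the spine of a hereditarily free semi-array, or equivalently of a hereditarily free array.

*Proof.* Let $Z$ be a semi-array and $g:\mathbf X\to\operatorname{sp}Z$, with $n\geq 2$. By induction, $g$ extends uniquely over each proper subinterval, and the extensions agree by uniqueness. The maps $c_\alpha=\kappa^Z_\alpha E(g_\alpha)$ form a filler of $\partial\mathbf X$, since
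$$c_\beta s=\kappa^Z_\beta\,\sigma\, EE(g)=\kappa^Z_\alpha E\big(\kappa^Z_{\beta^i}E(g)\big)=\kappa^Z_\alpha E(g\,\kappa_{\beta^i})=c_\alpha t .$$
A map $g_{0n}$ completes $g$ to a morphism exactly when it is a map of fillers. There is exactly one such map. This proves the first claim and the "only if" direction.

Conversely, suppose inductively that $\mathsf M$ is defined on shorter sequences, and let $Y$ be a hereditarily free semi-array with spine $\mathbf X$. Free semi-arrays on a given spine are uniquely isomorphic, so we may assume that the boundary of $Y$ is $\partial\mathbf X$. For any filler $Z$ of $\partial\mathbf X$ there is a unique morphism $Y\to Z$ that is the identity on spines. By hereditary freeness it is the identity on the boundary. So $Y$ is an initial filler. The last equivalence is Lemma 2(a). $\blacksquare$

**Proposition 4.** If $\mathcal A$ has pushouts, every boundary has an initial filler, obtained by finitely many pushouts. Hence $E$ is admissible.

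*Proof.* We use a standard fact from the theory of simply connected limits (cf. [8]). If $f,g:A\to B$ satisfy $fh=gh$ for some $h:D\to A$, then their coequaliser is the pushout of $[f,g]:A+_DA\to B$ and the codiagonal $A+_DA\to A$.

The two maps in $(R_{\omega\omega})$ have the common section $E(u)$, so they have a coequaliser $c_\omega$. Next, for each $\alpha\ne\omega$ in turn, adjoin $c_\alpha$ by taking the pushout of $t$ and $c_\omega s$ for the pair $\alpha\subseteq\omega$. This gives the universal family $(c_\alpha)$ satisfying all the relations $(R_{\alpha\omega})$.

It remains to impose finitely many further relations $(R_{\alpha\beta})$, one at a time, by coequalisers. By the fact above, it suffices to find $h$ with $c_\beta sh=c_\alpha th$.

Cut $\omega$ at the vertices of $\alpha$ into paths $\omega^i$. Cut these at the vertices of $\beta$ into paths $\omega^{ij}$. Put $h=EE(\kappa_{\omega^{ij}})$. Naturality and $(R_{\beta\omega})$ give
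$$c_\beta sh=c_\beta E(\kappa_{\omega^{ij}})\,\sigma=c_\omega\sigma\sigma .$$
Axiom (A2) in the boundary and $(R_{\alpha\omega})$ give
$$c_\alpha th=c_\alpha E\big(\kappa_{\beta^i}E(\kappa_{\omega^{ij}})\big)=c_\alpha E(\kappa_{\omega^i})E(\sigma)=c_\omega\sigma E(\sigma).$$
These agree by (1). $\blacksquare$

## 4. Proof of Theorem A

By Proposition 4 we may assume that $E$ is admissible.

### The multitensor $E'$

Put $\mathsf L\mathbf X=(\mathsf M\mathbf X)^+$. This is a free array with spine $\mathbf X$, so $\mathsf L$ is a functor on $\mathcal A^n$. Its restriction to $[a,b]$ is $\mathsf L(X_{a+1},\dots,X_b)$, on objects and on morphisms. Define
$$E'(\mathbf X)=(\mathsf L\mathbf X)_{0n},\qquad q=\kappa_\omega:E(\mathbf X)\to E'(\mathbf X).$$
Then $E'_0=E_0$ and $E'_1$ is the identity. The maps $q$ are natural, and the unary ones are the algebra actions.

For an $n$-array $Z$, let $\varepsilon^Z:\mathsf L(\operatorname{sp}Z)\to Z$ be the morphism that is the identity on spines. Put
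$$\langle Z\rangle=\varepsilon^Z_{0n}:E'(\operatorname{sp}Z)\to Z_{0n}.$$
By uniqueness, $\varepsilon^Z_{ab}=\langle Z|_{[a,b]}\rangle$, and $\langle Z\rangle=1$ if $n=1$ or $Z=\mathsf L\mathbf X$. Uniqueness also gives, for every morphism $g:Z\to Z'$,
$$g_{0n}\langle Z\rangle=\langle Z'\rangle\,E'(\operatorname{sp}g).\tag{3}$$
Since $\varepsilon^Z$ is a morphism of arrays,
$$\langle Z\rangle\, q=\kappa^Z_\omega.\tag{4}$$

A decomposition $\mathbf X=\mathbf X^1\cdots\mathbf X^k$ into possibly empty blocks is a path $\delta=(0=a_0\le\dots\le a_k=n)$ in $[n]$. Define
$$\sigma'=\langle\delta^*\mathsf L\mathbf X\rangle:E'(E'\mathbf X^1,\dots,E'\mathbf X^k)\to E'\mathbf X .$$
This is natural by (3). It is the identity when $k=1$ and when $\delta=\omega$, which gives the two unit laws. Applying (3) to $\delta^*\varepsilon^Z$ gives, for every $n$-array $Z$,
$$\langle Z\rangle\,\sigma'=\langle\delta^*Z\rangle\,E'\big(\langle Z|_{[a_{i-1},a_i]}\rangle\big).\tag{5}$$

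Now decompose $\mathbf X$ into blocks $\mathbf X^i$, and these into blocks $\mathbf X^{ij}$. Let $\beta$ be the path of the finer decomposition. Apply (5) to $Z=\beta^*\mathsf L\mathbf X$, with $\delta$ grouping the blocks by $i$. All the bracketed maps are then instances of $\sigma'$, and (5) reads $\sigma'\sigma'=\sigma'E'(\sigma')$. So $E'$ is a normal multitensor.

By (4), the structure maps of $\mathsf L\mathbf X$ are $\kappa_\delta=\sigma'q$. Thus (A1) and (A2) for $\mathsf L\mathbf X$ give $qu=1$ and $q\sigma=\sigma'qE(q)$. So $(U,q)$ is lax monoidal. Moreover
$$\mathsf L\mathbf X=U_*\mathsf S\mathbf X,\tag{6}$$
where $\mathsf S$ is formed using $E'$.

### Proof of A(1)

**Proposition 5.** For every small category $\mathcal C$, the functor $U_*$ is an isomorphism from $E'$-arrays on $\mathcal C$ to $E$-arrays on $\mathcal C$. Its inverse equips the algebras $Z_f$ with the maps $\kappa'_\alpha=\langle\alpha^*Z\rangle$.

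*Proof.* The maps $\kappa'_\alpha$ satisfy (A1) because brackets of $1$-arrays are identities. They satisfy (A2) by (5) applied to $\beta^*Z$. By (3), morphisms of $E$-arrays commute with them. By (4), applying $U_*$ returns $Z$.

Conversely, let $(Y,\lambda)$ be an $E'$-array. The algebra structure on $(U_*Y)_f$ is $\lambda_{(f)}q=q$, which is that of $Y_f$. We must show that $\langle\alpha^*U_*Y\rangle=\lambda_\alpha$. Pulling back along $\alpha$, we may assume that $\mathcal C=[n]$ and $\alpha=\omega$. By (6), $U_*$ sends the morphism $\mathsf S(\operatorname{sp}Y)\to Y$ of Lemma 2(b) to $\varepsilon^{U_*Y}$. So $\langle U_*Y\rangle=\lambda_\omega$. $\blacksquare$

These isomorphisms commute with pullback. Taking $\mathcal C$ indiscrete proves A(1).

### Proof of A(2)

Let $(\mathcal W,F)$ be normal and let $K:\mathcal W\to\mathcal A$ be a functor. A *comparison over $K$* is a family of functors $\Theta$ from $F$-arrays on $[n]$ to $E$-arrays on $[n]$, for $n\ge0$, with two properties. It commutes with pullback along all functors $[k]\to[n]$. It acts as $K$ on entries, regarded as algebras, and on components of morphisms.

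**Lemma 6.** For a comparison $\Theta$ over $K$, the maps
$$\theta=\langle\Theta\mathsf S\mathbf W\rangle:E'(KW_i)\to KF(W_i)$$
make $K$ lax monoidal. For every $F$-array $(Y,\lambda)$ on $[n]$,
$$\langle\Theta Y\rangle=K(\lambda_\omega)\,\theta.\tag{7}$$

*Proof.* The maps $\theta$ are natural by (3), and the unary ones are identities. Equation (7) is (3) for the image under $\Theta$ of $\mathsf S(\operatorname{sp}Y)\to Y$. For $Y=\delta^*\mathsf S\mathbf W$ it says $\langle\delta^*\Theta\mathsf S\mathbf W\rangle=K(\sigma)\theta$. So (5) for $Z=\Theta\mathsf S\mathbf W$ reads $\theta\sigma'=K(\sigma)\,\theta\,E'(\theta)$. $\blacksquare$

Let $(H,\psi):(\mathcal W,F)\to(\mathcal V,E)$ be lax monoidal. Since $F$ is normal, $KW=(HW,\psi_W)$ is a $T$-algebra, and $H_*$ is a comparison over $K$. Lemma 6 gives a lax monoidal functor $(K,\theta)$, and (4) gives $\theta q=\psi$. So $(H,\psi)$ factors through $(U,q)$.

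Suppose $(K_1,\chi)$ is another factorisation. The unary components of $\chi$ are identities, so the action on $K_1W$ is $\psi_W$, and $K_1=K$. The $E'$-array $(K,\chi)_*\mathsf S\mathbf W$ has structure map $\chi$ at $\omega$, and $U_*$ sends it to $H_*\mathsf S\mathbf W$. Proposition 5 gives $\chi=\theta$.

Finally, a monoidal transformation $H\to H'$ induces morphisms of arrays $H_*\mathsf S\mathbf W\to H'_*\mathsf S\mathbf W$. So its components are algebra maps, and by (3) they form a monoidal transformation $K\to K'$. It is unique because $U$ is faithful. This proves A(2).

### Proof of A(3)

Since $T$ preserves $J$-colimits, $U$ creates them. Hence each $E_k:\mathcal V^k\to\mathcal A$ preserves them in each variable.

We use induction on $n$, the case $n=1$ being trivial. Vary $X_j$ and fix the other arguments. Each vertex of the finite diagram defining $E'(\mathbf X)$ is obtained by applying $E$, once or twice, to the values of $E'$ on consecutive shorter blocks of $\mathbf X$. Exactly one block contains $X_j$. So each vertex preserves $J$-colimits as a functor of $X_j$. The diagram and its colimit cocone are natural in $X_j$, and colimits commute with colimits. Hence $E'(\mathbf X)$ preserves $J$-colimits in $X_j$. $\blacksquare$

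## 5. Necessity and uniqueness

We no longer assume that $E$ is admissible. The definition of a comparison still makes sense.

**Lemma 7.** Let $F$ be a normal multitensor on $\mathcal A$, and let $\Theta$ be a comparison over $1_{\mathcal A}$ consisting of isomorphisms of categories. Then $E$ is admissible, and $\theta:E'\to F$ is an isomorphism of multitensors.

*Proof.* The array $\Theta\mathsf S\mathbf X$ is hereditarily free with spine $\mathbf X$, so $E$ is admissible by Proposition 3. The morphism $\varepsilon^{\Theta\mathsf S\mathbf X}$ joins two free arrays and is the identity on spines, so it is invertible. Now apply Lemma 6. $\blacksquare$

The "if" directions of B(1) and B(2) follow from Theorem A, taking $J$ empty in A(3). We prove the rest.

**Proof of B(1).** Let $(F,q)$ be a coreflection and fix $n$. Let $N$ be the semigroup consisting of the pairs $(a,b)$ with $0\le a<b\le n$ and a zero $z$. Its multiplication is $(a,b)(b,c)=(a,c)$, with all other products equal to $z$.

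An $n$-semi-array $Y$, for $E$ or for $F$, extends to a semi-array on $N$ by taking $Y_z$ terminal. Lemma 1 extends this to an array $\hat Y$ on the monoid $N^+$, functorially in $Y$.

By the coreflection property, $U_*$ is an isomorphism on arrays on $N^+$. For an $E$-semi-array $Y$, let $\Lambda Y$ be the $n$-semi-array obtained by restricting $U_*^{-1}\hat Y$. Then $U_*\Lambda=1$.

For an $F$-semi-array $Y$, Lemma 1 gives a morphism $\widehat{U_*Y}\to U_*\hat Y$ that is the identity on $N$. Its image under $U_*^{-1}$ is also the identity on $N$, so $\Lambda U_*Y=Y$. Since $U_*$ is faithful, it is therefore an isomorphism on $n$-semi-arrays.

This isomorphism preserves spines and commutes with restriction. So $U_*(\mathsf S\mathbf X)^\circ$ is hereditarily free by Lemma 2, and $E$ is admissible by Proposition 3. $\blacksquare$

**Proof of B(2).** Since $T\emptyset$ is initial, $\emptyset$ carries a unique algebra structure and is initial in $\mathcal A$. Let $F$ be an absorbing lift, with isomorphism $\Theta:F\text{-Cat}\to E\text{-Cat}$.

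For either multitensor, an $n$-array $Y$ extends uniquely to an enriched category $Y^\emptyset$ on $\{0,\dots,n\}$ with hom $\emptyset$ from $a$ to $b$ whenever $a>b$. This is because every structure map or axiom for a non-monotone sequence has initial domain. Morphisms of arrays correspond to identity-on-objects enriched functors. Hence $\Theta$ induces isomorphisms on $n$-arrays, preserving entries and components.

Let $(X,\lambda)$ be an $F$-category and $x=(x_0,\dots,x_n)$ a sequence of its objects. There is an $F$-functor $(x^*X)^\emptyset\to X$ that sends $a$ to $x_a$ and is the identity on the homs with $a\le b$. Its image under $\Theta$ is an $E$-functor with the same hom maps. Therefore
$$\Theta(x^*X)=x^*\Theta X.$$
Taking $X=Y^\emptyset$ and $x$ monotone shows that $\Theta$ is a comparison. By Lemma 7, $E$ is admissible and $\theta:E'\cong F$.

By (7), the $E'$-category corresponding to $\Theta X$ has structure maps $\lambda_x\theta$. So $\theta$ is also compatible with the given isomorphisms to $E\text{-Cat}$. $\blacksquare$

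**Proof of B(3).** Consider the graph with two objects, terminal endo-homs, and the other two homs initial. It has a unique $E$-category structure, since every structure map and axiom has terminal codomain or initial domain. So it is an $F$-category for any lift $F$. If $X_j=\emptyset$, we obtain maps
$$F(X_1,\dots,X_n)\to F(1,\dots,1,\emptyset,1,\dots,1)\to\emptyset .$$
By strictness, $F(X_1,\dots,X_n)$ is initial. $\blacksquare$

**Example.** Lifts of a non-absorbing multitensor need not be unique. On the poset $([0,\infty],\le)$, the formula $(\sum x_i^p)^{1/p}$ defines a different normal multitensor for each $p\geq1$. The inequalities $X(a,b)^p+X(b,c)^p\le X(a,c)^p$ force all homs of an enriched category to have one common value, either $0$ or $\infty$. So these multitensors are all lifts of one another. In general it is the coreflection property that singles out $E'$.

The next result shows that the classical tensor products of algebras (cf. [5]) are lifts. It is a version of Weber's dropping theorem [4] without his assumptions that the base is locally presentable and the monad accessible and coproduct-preserving.

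**Proposition 8.** Let $T$ be a monad on $\mathcal V$ such that $\mathcal V^T$ has reflexive coequalisers. Let $F$ be a normal multitensor on $\mathcal V^T$ preserving them in each variable. Then the multitensor $E(Z_i)=UF(TZ_i)$ is admissible, and $E'\cong F$.

*Proof.* Write $e:TX\to X$ for algebra actions, and put $p=F(e):E(\mathbf X)\to F(\mathbf X)$. The multitensor $E$ is obtained by transport along the free-forgetful adjunction [2, §3.4]. Its unary part is $T$ and its substitution is $\sigma^Fp$. By naturality, $(U,p)$ is lax monoidal.

A functor preserving reflexive coequalisers in each variable preserves them jointly [2, §7.4]. So $p$ is the reflexive coequaliser of $\sigma,E(e):E(TX_i)\rightrightarrows E(X_i)$.

By (A2), each structure map of an $E$-array therefore factors uniquely as $\kappa_\alpha=\lambda_\alpha p$ in $\mathcal V^T$, with $\lambda_{(f)}=1$. Moreover
$$\lambda_\alpha F(\lambda_{\beta^i})\,F(p)\,p=\kappa_\alpha E(\kappa_{\beta^i})=\kappa_\beta\sigma=\lambda_\beta\sigma^F\,F(p)\,p .$$
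Since $F(p)p$ is an epimorphism, the $\lambda_\alpha$ satisfy (A2). Since $p$ is an epimorphism, morphisms of $E$-arrays commute with the $\lambda_\alpha$. So $U_*$ is an isomorphism on arrays, and Lemma 7 applies. $\blacksquare$

For example, the multitensors $\mathbb Z[Z_1\times\dots\times Z_n]$ and $\mathcal P(Z_1\times\dots\times Z_n)$ on $\mathbf{Set}$, where $\mathcal P$ is the power set, lift to the tensor products of abelian groups and of sup-lattices. Neither is distributive, and the second is not accessible.

## 6. Proof of Theorem C

### Every pushout occurs as a value of a lift

In the setting of C(1) we have $\mathcal V^T=G\text{-}\mathbf{Set}\times G\text{-}\mathbf{Set}\times\mathcal W^R$. So $\mathcal V^T$ has pushouts if and only if $\mathcal W^R$ does. The "if" direction of C(1) is Theorem A.

For the converse, fix a span $B\xleftarrow{f}A\xrightarrow{g}D$ in $\mathcal W^R$. By B(2), it suffices to construct an absorbing (respectively distributive) multitensor with unary part $T$ whose admissibility forces this span to have a pushout.

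Define functors $\Phi:G\text{-}\mathbf{Set}\to\mathcal W^R$ and $\Psi:\mathbf{Set}\to\mathcal W^R$ as follows.

- *Absorbing case.* $\Phi(K)$ is $\emptyset$, $A$ or $B$ according as $K$ is empty, is nonempty and free, or has a fixed point. $\Psi(S)$ is $\emptyset$ or $D$ according as $S$ is empty or not. Morphisms go to identities, to $f$, or to the maps out of $\emptyset$.
- *Distributive case.* Use the same definitions on single orbits and on singletons, and extend by coproducts.

In both cases $g$ induces maps $\gamma_K:\Phi(K)\to\Psi(K/G)$, natural in free $G$-sets $K$. We have $\gamma_G=g$ and $\Phi(G\to1)=f$.

Regard sets as trivial $G$-sets. For $Z_i=(S_i,K_i,C_i)$, put $E_1=T$ and
$$E_2(Z_1,Z_2)=\big(\emptyset,\ G\times S_1\times S_2,\ \Phi(K_1\times S_2)\big),$$
$$E_3(Z_1,Z_2,Z_3)=\big(\emptyset,\ \emptyset,\ \Psi(S_1\times S_2\times S_3)\big).$$
Here $G$ acts on $G\times S_1\times S_2$ by left multiplication. Let all other $E_n$ be constant at the initial object. These functors are absorbing, respectively distributive.

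The unit and the unary substitution are those of $T$. The only other substitutions whose domain can be non-initial are the following.

- $E_1E_n\to E_n$ for $n=2,3$. This is the identity in the second coordinate and the $R$-action in the third.
- $E_n(E_1,\dots,E_1)\to E_n$ for $n=2,3$. In the third coordinate it is induced by the projections $G\times S_i\to S_i$. In the second coordinate, for $n=2$, it is $(h,(h_1,s_1),(h_2,s_2))\mapsto(hh_1,s_1,s_2)$.
- $E_2(E_2,E_1)\to E_3$. In the third coordinate it is $\Psi(\pi)\gamma_K$, where $K=(G\times S_1\times S_2)\times(G\times S_3)$ and $\pi:K/G\to S_1\times S_2\times S_3$ is the projection. Here $G$ acts on the first factor only.

The unit laws are immediate. Associativity needs checking only on triple composites that can be non-initial. These are of three kinds.

- The outer functor is $E_1$. The axiom says that the values of $E$ are algebras and that the substitutions are algebra maps. This holds by construction.
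- The composite is $E_n(E_1E_1,\dots,E_1E_1)$ with $n=2,3$. The axiom follows from associativity in $G$ and functoriality of $\Phi$ and $\Psi$.
- The composite is $E_2(E_1E_2,E_1E_1)$ or $E_2(E_2(E_1,E_1),E_1E_1)$. Its value is $(\emptyset,\emptyset,\Phi K)$, where $K$ is a free $G$-set over $S_1\times S_2\times S_3$. By naturality of $\gamma$, both sides of the axiom equal $\Psi(\pi)\gamma_K$, with $\pi$ the projection to $S_1\times S_2\times S_3$.

So $E$ is a multitensor. Suppose it is admissible, and let $X$ be the algebra $(1,\emptyset,\emptyset)$. Then $E_2(X,X)=(\emptyset,G,\emptyset)$. The pair defining $E'(X,X)$ identifies $hh_1$ with $h$, so $L:=E'(X,X)=(\emptyset,1,\emptyset)$.

For the sequence $(X,X,X)$, the three paths $\{1\}$, $\{2\}$, $\{1,2\}$ in $P_3$ give the objects
$$E_2(X,L)=(\emptyset,\emptyset,\emptyset),\qquad E_2(L,X)=(\emptyset,\emptyset,B),\qquad E_3(X,X,X)=(\emptyset,\emptyset,D).$$
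The relations with $\alpha=\{1\}$ have initial domain. In the other two relations with $\alpha=\beta$ we have $s=t$, since both are $\Phi$ or $\Psi$ of the unique map to a point.

The remaining relation has domain
$$E_2(E_2(X,X),TX)=(\emptyset,\emptyset,\Phi(G\times2)),$$
where $2$ is a two-element set. Its maps are $t=f\,\Phi(r)$ and $s=g\,\Phi(r)$, where $r:G\times2\to G$ is the projection. Since $r$ is a split epimorphism, a filler is precisely an algebra whose third coordinate carries a cocone on $B\leftarrow A\to D$. Thus the pushout exists, and
$$E'(X,X,X)=(\emptyset,\ \emptyset,\ B+_AD).$$
This proves C(1). $\blacksquare$

### A distributive multitensor with no lift

We need a coproduct-preserving monad on a presheaf category whose algebras lack a pushout. The use of a power set construction on graphs for such a purpose is due to Adámek [9]. Here is a self-contained variant.

Let $\mathbf{Gph}$ be the category of directed multigraphs, and let $\ell X$ be the set of loops of $X$. For a set $S$, let $\Sigma S$ have two distinct vertices and one edge from the first to the second for each element of $S$. Put
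$$R_0X=X+\Sigma\mathcal P\ell X,$$
with $\mathcal P$ the covariant power set functor. The second summand has no loops, so $\ell R_0X=\ell X$. The inclusion of $X$, and the map folding the two copies of $\Sigma\mathcal P\ell X$ in $R_0R_0X$, make $R_0$ a monad. An algebra is a graph $Y$ with vertices $v_0,v_1$ and a function $\mathcal P\ell Y\to Y(v_0,v_1)$.

Consider the span of free algebras $R_0\emptyset\leftarrow R_0(\bullet\ \bullet)\to R_0(\bullet)$. The left map selects $v_0$ and $v_1$, and the right map identifies the two generating vertices. An algebra carries a cocone on this span if and only if $v_0=v_1$, and the cocone is then unique.

The algebras with $v_0=v_1$ are the algebras of the endofunctor $\Omega\mathcal P\ell$, where $\Omega S$ is the one-vertex graph with loop set $S$. A pushout would be an initial such algebra $Y$. The structure map of an initial algebra is invertible [10], so $\mathcal P\ell Y\cong\ell Y$. This contradicts Cantor's theorem.

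Now let $\mathcal W$ be the category of set-indexed families of graphs. It is the presheaf category of diagrams of sets $X_1\rightrightarrows X_0\to I$ with equal composites. Let $R$ apply $R_0$ to each member of a family. Then $R$ preserves coproducts, and $\mathcal W^R$ is the category of families of $R_0$-algebras.

View our span as a span of one-member families. Any cocone on it lands in a single member. A universal cocone would therefore have a one-member vertex, and would be a pushout of $R_0$-algebras. So the span has no pushout in $\mathcal W^R$.

Let $E$ be the distributive multitensor constructed above from this span. It is not admissible. The category $\mathcal V$ is a presheaf category, so it has a terminal object and a strict initial object. By B(2) and B(3), $E$ has no lift.

Finally, in $\mathcal W$ the object $\Psi(S)$ is the copower $S\cdot D$, and $\Phi(K)$ is naturally the pushout of
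$$K^G\cdot B\leftarrow K^G\cdot A\to(K/G)\cdot A .$$
Fixed points and orbits preserve filtered colimits. So $E_n$ is finitary for $n\ne1$. This proves C(2). $\blacksquare$

**Remark.** In [3] the isomorphism of enriched categories is stated over $\mathcal V$-enriched graphs. The example excludes such an isomorphism $\Theta:F\text{-Cat}\cong E\text{-Cat}$ as well.

Indeed, the proofs of B(3) and B(2) would still show that $F$ is absorbing and that $\Theta$ induces isomorphisms on $n$-arrays compatible with pullback. By Lemma 1, for either multitensor, $\mathcal A$ is isomorphic to the category of $1$-arrays whose two diagonal restrictions are a fixed initial $0$-array. So $\Theta$ induces an automorphism $K$ of $\mathcal A$ over $\mathcal V$. Every $1$-array receives a morphism from such a $1$-array that is the identity at $(0,1)$. Hence $\Theta$ acts as $K$ on all homs, and transporting $F$ along $K$ would give a lift.
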